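\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loopm}{\mu^{\rm loop}}
\newcommand{\bubm}{\mu^{\rm bub}}
\newcommand{\conn}{\overset{\Lc_\D^\theta}{\longleftrightarrow}}

\numberwithin{equation}{section}

\title{A short proof of the crossing exponent\\ in the Brownian loop soup}
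\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a Brownian loop soup of intensity $\theta\in(0,1/2]$ in the unit disc, a cluster joins a fixed circle to the concentric circle of radius $r$ with probability of order $|\log r|^{-1+\theta}$. The exponent was found by Jego, Lupu and Qian, and the order of magnitude was established recently by several authors. We give a short proof. Both bounds follow by summing one exact identity, which describes how the clusters attached to a small disc change when the domain is enlarged. The same identity yields the generalised arcsine law for crossings on a logarithmic scale.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $D\subset\C$ be a domain, $p_D$ its heat kernel, and $\P_D^{t,z,z}$ the law of the Brownian bridge in $D$ with duration $t$ and both endpoints at $z$. Lawler and Werner \cite{LW} introduced the measure on unrooted loops
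\begin{equation}\label{E:loop}
\loopm_D=\int_D \d z\int_0^\infty\frac{\d t}{t}\,p_D(t,z,z)\,\P_D^{t,z,z}
\end{equation}
and the Brownian loop soup $\Lc_D^\theta$, the Poisson point process with intensity $\theta\loopm_D$. The measure $\loopm_\C$ is invariant under Brownian scaling, and $\loopm_D$ is its restriction to the loops contained in $D$.

Two loops lie in the same \emph{cluster} if they are joined by a finite chain of loops, each meeting the next. We identify a cluster with the union of its loops. Sheffield and Werner \cite{SW} proved that the soup in the unit disc $\D$ has a single cluster when $\theta>1/2$ and infinitely many when $\theta\le1/2$ (their intensity parameter is $c=2\theta$). In the second regime, Jego, Lupu and Qian \cite{JLQ} determined how unlikely it is for a macroscopic cluster to come close to a given point. This note gives a simple proof of their result.

\subsection{Main results}

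\begin{notation}
We write $A\conn B$ if some cluster of $\Lc_\D^\theta$ meets both $A$ and $B$. We write $x\asymp y$ if $cy\le x\le Cy$ for some constants $0<c\le C<\infty$.
\end{notation}

\begin{theorem}\label{T:main}
Fix $\theta\in(0,1/2]$ and $R_0\in(0,1)$. For all small enough $r$,
\[
\P\Big(R_0\partial\D\conn r\partial\D\Big)\asymp|\log r|^{-1+\theta},
\]
with constants that depend only on $\theta$ and $R_0$.
\end{theorem}

This contains the main theorem of \cite{JLQ} (Theorem 1.2 there), which evaluates the probability as $|\log r|^{-1+\theta+o(1)}$. In that paper it is deduced from the following limit theorem \cite[Theorem 1.3]{JLQ}. Here the order is reversed, and the limit theorem is a short by-product.

\begin{theorem}\label{T:arcsine}
Fix $\theta\in(0,1/2]$ and $s>1$. Then
\[
\lim_{\delta\to0}\P\Big(\delta\partial\D\conn\delta^s\partial\D\Big)
=\frac{\sin(\pi\theta)}{\pi}\int_{s-1}^\infty y^{\theta-1}(y+1)^{-1}\,\d y .
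\]
\end{theorem}

\paragraph*{Related works}
Both statements are known, and our contribution is the proof. The argument of \cite{JLQ} shows that the rescaled crossing probabilities are tight and that their limits solve an integral equation. It identifies the solution using a contraction estimate, an a priori bound from the Gaussian free field, and Bessel processes. An iteration over scales then gives the exponent.

The $o(1)$ has since been removed in several ways. Enguehard \cite{Eng} compares the large loops with two random coverings of the half-line, analyses these through regenerative sets, and then shows that clusters of small loops rarely bridge the uncovered gaps. Cai and Gao \cite{CG} derive the estimate from a formula for the Malliavin--Kontsevich--Suhov measure, an infinite measure on simple loops constructed from SLE. They explore the clusters attached to a boundary, uniformise the remaining domain, and treat three ranges of its conformal radius. They also report \cite[Remark 1.7]{CG} a further proof by Cai, Liu, Qian, Sun and Wu, which we have not seen.

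Of the arguments we know, that of Cai and Gao is the closest to ours. There too the restriction property produces a weight $|\log r|^{-\theta}$ at scale $r$, and the crossing probability appears as the reciprocal of the sum of these weights. We apply restriction to the crossing clusters themselves. This removes the auxiliary measure and the uniformising maps. We also need no FKG inequality, no gluing of crossings, and no separate treatment of small loops.

\subsection{Outline of the proof}

Let $e^{-G_t}$ be the outer radius of the set formed by the disc $e^{-t}\Db$ and the clusters that meet it. The crossing probability is essentially $Z(t)=\P(G_t\le a)$ with $a$ fixed. For $G_t$ to be close to $k$, two things must happen. First, the loops inside a disc of radius about $e^{-k}$ must make a crossing of logarithmic length $t-k$, which has probability of order $Z(t-k)$. Second, all other loops must avoid the resulting set. This is a Poisson void probability, and it is of order $k^{-\theta}$ \emph{whatever the shape of the set}. Summing over $k$ suggests
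\[
1\asymp\P(G_{2t}\le t)\asymp\sum_{1\le k\le t}k^{-\theta}Z(2t-k),
\]
and since $Z$ is monotone this forces $Z(t)\asymp t^{\theta-1}$.

Section \ref{S:prelim} estimates the void probability, and Section \ref{S:onearm} carries out the summation. Theorem \ref{T:main} rests on two quoted results: the decomposition of the loop measure into bubbles, and the qualitative description of the phase $\theta\le1/2$. Some input of the second kind is unavoidable, since the theorem fails for $\theta>1/2$.

The summation is modelled on the last-exit decomposition of renewal theory and on the Dynkin--Lamperti arcsine law \cite[Section XIV.3]{Feller}; see \cite{FFS} for the renewal structure of random coverings. Reweighting a cluster by a void probability when the domain changes is a standard form of conformal restriction, see for instance \cite{KW}. The soup is also split along a smaller disc in \cite[Lemma 3.3]{JLQ}.

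\section{Preliminaries}\label{S:prelim}

From now on $\theta\in(0,1/2]$ is fixed. For $t\in\R$ and a bounded set $K\subset\C$, write
\[
\D_t=e^{-t}\D,\qquad g(K)=-\log\sup_{z\in K}|z| .
\]
Take a loop soup of intensity $\theta$ in $\C$ and let $\Lc_s$ be the set of its loops contained in $\D_s$, so that $\Lc_0$ is a copy of $\Lc_\D^\theta$. For $s<t$, let $K_{s,t}$ be the union of $\Db_t$ and of all the clusters of $\Lc_s$ that meet $\Db_t$. Set
\[
G_{s,t}=g(K_{s,t})\in[s,t],\qquad K_t=K_{0,t},\qquad G_t=G_{0,t}.
\]
Then $G_{s,t}$ is nondecreasing in both $s$ and $t$, and by scaling it has the law of $s+G_{t-s}$. Since clusters are connected, for $0<a<t$ we have
\begin{equation}\label{E:sandwich}
\P(G_t<a)\le\P\Big(\partial\D_a\conn\partial\D_t\Big)\le\P(G_t\le a).
\end{equation}

\subsection{The subcritical and critical phase}

We quote the following from \cite[Theorem 1.5 and Section 2.2]{SW}. Almost surely, the filled outermost clusters of $\Lc_0$ are disjoint closed Jordan domains contained in $\D$, every cluster lies in one of them, and one of them, say $F$, has the origin in its interior.

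If $v$ is large and $u>0$ is small, then $\Db_v\subset F\subset\D_u$ with positive probability, and on this event $K_v\subset F$. Hence we can fix $0<u<v$ such that
\begin{equation}\label{E:subcritical}
\P(G_v>u)>0 .
\end{equation}
Apart from $\theta<1$, this is the only consequence of $\theta\le1/2$ that we use.

\subsection{Hitting a continuum with loops}

For $K\subset\D$ and $k\ge0$, let
\[
m_k(K)=\loopm_{\D_{-k}}\big(\{\wp:\ \wp\not\subset\D,\ \wp\cap K\ne\varnothing\}\big).
\]
The next lemma says that, up to a uniform error, $m_k(K)$ depends only on the outer radius of $K$. Estimates of this kind go back to Field and Lawler \cite{FL}; for discs, compare \cite[Lemma 2.2]{JLQ}. By a continuum we mean a compact connected set with more than one point.

\begin{lemma}\label{L:mass}
There is an absolute constant $C_0$ with the following property. Let $K$ be a continuum containing $0$, or the union of an increasing sequence of such continua, and suppose that $g=g(K)>0$. Then for all $k\ge0$,
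\[
\Big|m_k(K)-\log\Big(1+\frac kg\Big)\Big|\le\frac{C_0}{g}.
\]
\end{lemma}

We first recall the bubble decomposition. Let $B$ be a planar Brownian motion, $\tau_A$ its hitting time of a set $A$, and $H(z,w)=\frac{1-|z|^2}{2\pi|w-z|^2}$ the Poisson kernel of $\D$. For $w\in\partial\D$, the bubble measure $\bubm_\D(w)$ is the limit as $\eps\to0$ of $\pi\eps^{-1}H((1-\eps)w,w)$ times the law of $B$ started at $(1-\eps)w$ and conditioned to leave $\D$ at $w$. Rooting each loop at its point of largest modulus gives \cite[Proposition 8]{LW}
\begin{equation}\label{E:bubble}
\loopm_\C=\int_\R\nu_s\,\d s,\qquad\nu_0=\frac1\pi\int_{\partial\D}\bubm_\D(w)\,|\d w|,
\end{equation}
where $\nu_s$ is the image of $\nu_0$ under Brownian scaling by the factor $e^s$.\footnote{Conventions in the literature differ by a factor $2$, so we check the constant against \eqref{E:loop}. Consider the occupation density at $0$ of the loops in $\D_{-k}$ that leave $\D$. By \eqref{E:loop} it equals $\int_0^\infty(p_{\D_{-k}}-p_\D)(t,0,0)\,\d t=k/\pi$. The Green function of $\D$ with pole at $0$ is $\frac1\pi\log\frac1{|z|}$, so \eqref{E:bubble} gives $k\int_{\partial\D}\frac1\pi H(0,w)\,|\d w|=k/\pi$ as well.}

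\begin{proof}[Proof of Lemma \ref{L:mass}]
By monotone convergence we may assume that $K$ is a continuum. Let $\beta(K)$ be the $\nu_0$-mass of the loops that meet $K$. By \eqref{E:bubble}, $m_k(K)=\int_0^k\beta(e^{-s}K)\,\d s$. As $g(e^{-s}K)=g+s$, it suffices to prove that
\begin{equation}\label{E:beta}
|\beta(K)-1/g|\le C_0/g^2 .
\end{equation}
The strong Markov property gives
\[
\beta(K)=\int_{\partial\D}\lim_{\eps\to0}\frac1\eps\,\E_{(1-\eps)w}\big[H(B_{\tau_K},w);\ \tau_K<\tau_{\partial\D}\big]\,|\d w| .
\]
For $|z|\le e^{-g}$, both $2\pi H(z,w)$ and its reciprocal are at most $\frac{1+e^{-g}}{1-e^{-g}}\le1+2/g$. From $(1-\eps)w$, the motion reaches $\partial\D_g$ before $\partial\D$ with probability $|\log(1-\eps)|/g\sim\eps/g$. Therefore
\[
\frac{1-q}{1+2/g}\le g\,\beta(K)\le1+\frac2g,\qquad\text{where }q=\sup_{z\in\partial\D_g}\P_z(\tau_{\partial\D}<\tau_K).
\]
So \eqref{E:beta} follows once we show that $q\le C/g$, and for this we may assume $g>1$. Start $B$ on $\partial\D_g$. With probability at least some absolute $c>0$, it closes a circuit around $0$ inside $\D_g$ before it leaves $\D_{g-1}$. Such a circuit meets $K$, because $K$ connects $0$ to $\partial\D_g$. From $\partial\D_{g-1}$, the motion reaches $\partial\D$ before $\partial\D_g$ with probability $1/g$. Hence $q\le(1-c)(1/g+q)$, which gives $q\le1/(cg)$.
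\end{proof}

\section{The one-arm probability}\label{S:onearm}

We establish the key identity in Section \ref{S:identity}. Theorems \ref{T:main} and \ref{T:arcsine} are deduced from it in Sections \ref{S:main} and \ref{S:arcsine}.

\subsection{Enlarging the domain}\label{S:identity}

\begin{proposition}\label{P:shift}
For all $t>0$, $k\ge0$ and every interval $I\subset(0,\infty)$,
\begin{equation}\label{E:identity}
\P(G_{t+k}\in k+I)=\E\big[e^{-\theta m_k(K_t)};\ G_t\in I\big].
\end{equation}
In particular, if $I$ is bounded and bounded away from $0$, then
\begin{equation}\label{E:shift}
\P(G_{t+k}\in k+I)\asymp(1+k)^{-\theta}\,\P(G_t\in I),
\end{equation}
with constants that depend only on $\theta$ and $I$.
\end{proposition}

\begin{proof}
By scaling, the left side of \eqref{E:identity} equals $\P(G_{-k,t}\in I)$. Let $E$ be the event that no loop of $\Lc_{-k}\setminus\Lc_0$ meets $K_t$. On $E$ we have $K_{-k,t}=K_t$, since in a chain of loops starting from $\Db_t$ the first loop not in $\Lc_0$ would meet $K_t$. Outside $E$, the set $K_{-k,t}$ contains a loop that leaves $\D$, so $G_{-k,t}\le0$. Thus
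\[
\{G_{-k,t}\in I\}=E\cap\{G_t\in I\}.
\]
The Poisson process $\Lc_{-k}\setminus\Lc_0$ is independent of $\Lc_0$, so $\P(E\mid\Lc_0)=e^{-\theta m_k(K_t)}$. This proves \eqref{E:identity}.

The set $K_t$ is an increasing union of continua containing $0$: attach its loops to $\Db_t$ one finite chain at a time. Hence Lemma \ref{L:mass} applies, and on $\{G_t\in I\}$ it gives $m_k(K_t)=\log(1+k)+O(1)$. This proves \eqref{E:shift}.
\end{proof}

\subsection{Summing over scales -- Proof of Theorem \ref{T:main}}\label{S:main}

Fix $a>0$ and let $Z(t)=\P(G_t\le a)$, a nonincreasing function of $t$. We show that
\begin{equation}\label{E:goal}
Z(t)\asymp t^{\theta-1}\qquad\text{for all large }t.
\end{equation}
Theorem \ref{T:main} then follows from \eqref{E:sandwich} with $t=|\log r|$, using \eqref{E:goal} for $a=|\log R_0|$ and for $a=|\log R_0|/2$. Below, $c$ and $C$ are positive constants that depend only on $\theta$ and $a$ and may change from one occurrence to the next.

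\paragraph{Lower bound}
Let $I=(a/2,a]$, and let $k$ range over the multiples of $a/2$ in $[0,t]$. The intervals $k+I$ cover $(a/2,t]$, and $\P(G_{2t-k}\in I)\le Z(t)$. By \eqref{E:shift}, for $t\ge1$,
\[
\P(G_{2t}\le t)\le Z(t)+\sum_k\P(G_{2t}\in k+I)\le Z(t)+C\sum_k(1+k)^{-\theta}Z(t)\le Ct^{1-\theta}Z(t).
\]
On the other hand, $G_{2t}\le t$ as soon as one loop of $\Lc_0\setminus\Lc_t$ meets $\Db_{2t}$. By scaling and Lemma \ref{L:mass}, this has probability $1-e^{-\theta m_t(\Db_t)}$, which tends to $1-2^{-\theta}>0$. Hence $Z(t)\ge ct^{\theta-1}$ for large $t$.

\paragraph{Upper bound}
Take $u<v$ from \eqref{E:subcritical} and let $I=(u,v+a]$. The set $K_v$ is determined by $\Lc_0\setminus\Lc_v$. Indeed, in a chain of loops from $\Db_v$ to a point outside $\Db_v$, we may delete the last loop contained in $\D_v$ and all those before it. So for $s>v$ the variables $G_v$ and $G_{v,s}$ are independent. Since $G_v\le G_s\le G_{v,s}$, we obtain
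\begin{equation}\label{E:detach}
\P(G_s\in I)\ge\P(G_v>u)\,\P(G_{v,s}\le v+a)=\P(G_v>u)\,Z(s-v)\ge cZ(s).
\end{equation}
Now let $t>2v$, and let $k$ range over the multiples of the length of $I$ in $[0,t/2]$. The intervals $k+I$ are disjoint. By \eqref{E:shift}, and by \eqref{E:detach} with $s=t-k$,
\[
1\ge\sum_k\P(G_t\in k+I)\ge c\sum_k(1+k)^{-\theta}Z(t-k)\ge ct^{1-\theta}Z(t).
\]
This proves \eqref{E:goal}, and with it Theorem \ref{T:main}.\qed

\subsection{The arcsine law -- Proof of Theorem \ref{T:arcsine}}\label{S:arcsine}

The error in Lemma \ref{L:mass} is small when $g$ is large. This turns \eqref{E:shift} into an asymptotic factorisation.

\begin{lemma}\label{L:factor}
There is a bounded sequence $h(n)\ge0$, $n\ge1$, such that, uniformly over the integers $1\le j<n$,
\[
\P(j<G_n\le j+1)=e^{O(1/j)}\,j^{-\theta}h(n-j).
\]
\end{lemma}

\begin{proof}
For integers $j,n\ge1$, put $h_j(n)=j^\theta\,\P(j<G_{j+n}\le j+1)$. Given $j\ge i\ge1$, apply \eqref{E:identity} with $t=i+n$, $k=j-i$ and $I=(i,i+1]$. On $\{G_t\in I\}$, Lemma \ref{L:mass} gives $m_k(K_t)=\log(j/i)+O(1/i)$. Hence $h_j(n)=e^{O(1/i)}h_i(n)$, uniformly in $j\ge i$ and $n$. By the Cauchy criterion $h(n)=\lim_jh_j(n)$ exists, and $h_i(n)=e^{O(1/i)}h(n)$. The sequence $h$ is bounded because $h_1\le1$.
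\end{proof}

\begin{proof}[Proof of Theorem \ref{T:arcsine}]
By \eqref{E:goal}, which holds for every $a>0$, we have $G_n\to\infty$ in probability. Lemma \ref{L:factor} therefore gives
\begin{equation}\label{E:TV}
\sum_{j=1}^{n-1}\big|\P(j<G_n\le j+1)-j^{-\theta}h(n-j)\big|\le C\sum_{j=1}^{n-1}\frac1j\,\P(j<G_n\le j+1)\xrightarrow[n\to\infty]{}0 .
\end{equation}
Since $G_n\le n$, it follows that $\sum_{j=1}^{n-1}j^{-\theta}h(n-j)\to1$. Take generating functions. As $z\uparrow1$ we have $\sum_jj^{-\theta}z^j\sim\Gamma(1-\theta)(1-z)^{\theta-1}$, and so
\[
\sum_{n\ge1}h(n)z^n\sim\frac{(1-z)^{-\theta}}{\Gamma(1-\theta)} .
\]
Karamata's Tauberian theorem \cite[Section XIII.5, Theorem 5]{Feller} states that if $h\ge0$ and $\sum h(n)z^n\sim A(1-z)^{-\rho}$ with $A,\rho>0$, then $\sum_{i\le n}h(i)\sim An^\rho/\Gamma(1+\rho)$. Here this reads
\[
\sum_{i\le n}h(i)\sim\frac{\sin(\pi\theta)}{\pi\theta}\,n^\theta .
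\]
Thus the measures $\eta_n$ that put mass $n^{-\theta}h(i)$ at $i/n$, $i\ge1$, converge vaguely on $[0,\infty)$ to $\frac{\sin(\pi\theta)}{\pi}y^{\theta-1}\,\d y$. By \eqref{E:TV}, for every $x\in(0,1)$,
\[
\P(G_n>\lceil xn\rceil)=\int_{[0,1-x]}(1-y)^{-\theta}\,\eta_n(\d y)+o(1)\longrightarrow\frac{\sin(\pi\theta)}{\pi}\int_0^{1-x}(1-y)^{-\theta}y^{\theta-1}\,\d y .
\]
So $G_n/n$ converges in law to the distribution on $(0,1)$ with density $\frac{\sin(\pi\theta)}{\pi}x^{-\theta}(1-x)^{\theta-1}$. By monotonicity, so does $G_t/t$ as $t\to\infty$ through real values. Finally, apply \eqref{E:sandwich} with $t=s|\log\delta|$ and $a=t/s$. The crossing probability in Theorem \ref{T:arcsine} converges to
\[
\frac{\sin(\pi\theta)}{\pi}\int_0^{1/s}x^{-\theta}(1-x)^{\theta-1}\,\d x,
\]
and the substitution $x=1/(1+y)$ gives the stated formula.
\end{proof}

\end{document}
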